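\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\hs}{\hat\sigma}
\newcommand{\hk}{\hat k}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\fl}{\mathfrak{l}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\ind}{ind}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Unstable Stokes waves at degenerate depths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hur and Yang proved that a $2\pi/\kappa$ periodic Stokes wave of small amplitude, in water of unit depth, is spectrally unstable near the resonance of order two if an index function is positive. We remove the hypothesis. The instability occurs for every $\kappa>0$, including $\kappa=1.8494\dots$, which we show to be the only zero of the index. More generally, the resonance of order $N$ is unstable for all $N\geq2$ and all $\kappa>0$, with at most finitely many exceptional pairs $(N,\kappa)$ in total, and with none when $\tanh\kappa$ is transcendental. No Taylor coefficient is assumed to be nonzero. Instead we use transcendence theory, heights, and reduction modulo large primes to show that the coefficients cannot all vanish. We do not know whether any exceptional pair exists.
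\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Periodic traveling waves at the surface of water were described by Stokes \cite{Stokes} in 1847, and their existence in finite depth was established by Struik \cite{Struik} in the 1920s. Their stability has taken much longer to understand. Consider a $2\pi/\kappa$ periodic wave of small amplitude $\eps$ in water of unit depth. Benjamin \cite{Benjamin} and Whitham \cite{Whitham} predicted that long modulations grow when $\kappa>1.3627\dots$, and Bridges and Mielke \cite{BM} proved it. See also \cite{NS,BMV}. This instability concerns the spectrum near the origin.

Away from the origin there are points $i\sigma_N$, $N=2,3,\dots$, at which two linear waves, with wave numbers $N\kappa$ apart, have the same frequency in the moving frame. We say that this \emph{resonance of order $N$} is \emph{unstable} if the spectrum near $i\sigma_N$ meets the open right half plane for all sufficiently small $\eps\neq0$. The computations of McLean \cite{McLean} and of Deconinck and Oliveras \cite{DO}, and the formal expansions of Creedon, Deconinck, and Trichtchenko \cite{CDT}, suggest that resonances are unstable. Hur and Yang \cite[Theorem~6.5]{HY} gave the first proof, for $N=2$, under the hypothesis that an index function $\ind_2(\kappa)$ is positive. They showed that $\ind_2$ has a zero $\kappa_2\in(1.84940,1.84941)$, and conjectured that it is positive elsewhere.

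Much has been learned since. Yang \cite{Yang} gave a computer-assisted proof of instability for $N=2$ and $0<\kappa\leq1.5$, and deduced that all small Stokes waves are spectrally unstable. (He also reports an anonymous proof of the latter.) Hsiao, Hur, and Yang \cite{HHY} allowed constant vorticity and wrote the index as a positive multiple of a square. Berti, Corsi, Maspero, and Ventura \cite{BCMV} treated every $N$. They proved instability, at the order of $\eps^N$, unless a certain nontrivial analytic function of the depth vanishes. Rodrigues, Sun, and Yang \cite{RSY} extended this to generic waves of arbitrary amplitude, with all high orders unstable outside countable sets of parameters.

For a given $N$, these results do not decide instability at the \emph{degenerate depths}, where the coefficient of $\eps^N$ vanishes. Such depths do occur. Besides $\kappa_2$, they are found numerically near $0.8206$ for $N=3$, and near $0.5666$ and $1.2560$ for $N=4$. It is conjectured in \cite{BCMV} that the resonance is unstable there too, at the order of $\eps^{N+2}$. The analogous statement for $N=2$ in infinite depth was proved in \cite{BMV1} by a fourth order expansion.

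Here we prove the following.
\begin{enumerate}
\item The resonance of order two is unstable for \emph{every} $\kappa>0$. Also $\ind_2(\kappa)>0$ for all $\kappa\neq\kappa_2$, as conjectured in \cite{HY}. See Theorem~\ref{thm:two}.
\item If $\tanh\kappa$ is transcendental, for instance if $\kappa$ is algebraic, then the resonance of \emph{every} order is unstable. See Theorem~\ref{thm:trans}.
\item Among all pairs $(N,\kappa)$, $N\geq2$ and $\kappa>0$, \emph{at most finitely many} give a resonance that is not unstable. See Theorem~\ref{thm:main}.
\end{enumerate}
The first statement includes the conjecture of \cite{CDT} that every small Stokes wave in finite depth has a high-frequency instability. The third proves the existence part of the conjecture of \cite{BCMV} up to a finite set. We have not shown that this set is empty, and we do not determine the exact order of the growth rate at a degenerate depth. The amplitude threshold may depend on $N$ and $\kappa$.

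In Sections~\ref{sec:stokes} and \ref{sec:spec} we reduce the problem to a $2\times2$ matrix, in the spirit of \cite{HY,BMV1,BCMV}. A resonance is unstable if and only if a power series $\beta(\eps^2)$ is not identically zero. As discovered in \cite{BCMV}, $\beta(0)$ involves only the highest harmonics of the Stokes expansion. Our starting point is that all the coefficients of $\beta$ are rational functions over $\Q$ of five numbers, two of which are exponentials of combinations of the others.

In Section~\ref{sec:trans} we suppose that $\beta\equiv0$ and $\tanh\kappa$ is transcendental. The identity then spreads to an algebraic curve of complex parameters. At infinitely many points of the curve a third Fourier mode becomes resonant. We show that its coupling coefficient must vanish, for otherwise the exponential function would be algebraic. This forces the coefficients of a certain series to be integral at large primes, and an explicit solution in the deep water limit shows that they are not. In Section~\ref{sec:alg} we treat algebraic values of $\tanh\kappa$, and in Section~\ref{sec:two} we treat $N=2$.

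\section{Stokes waves in conformal coordinates}\label{sec:stokes}

We scale lengths so that the period is $2\pi$ and the mean depth is $h=\kappa$. We map a horizontal strip conformally onto the fluid, and we scale time so that the complex potential in the moving frame is minus the conformal variable. The spectral parameter of \cite{HY} is $\kappa(1+O(\eps^2))$ times ours, and the two amplitude parameters are proportional to leading order.

Let $(X(u),Y(u))$, $u\in\mathbb R$, parametrize the surface, where $Y$ is even, has mean zero, and has first harmonic $\eps\cos u$. Let $D=-i\partial_u$, and let $\langle\cdot\rangle$ denote the mean over a period. The strip has height $h-d$, and
\begin{equation}\label{eq:stokes}
\begin{gathered}
X'=1+\mathcal KY,\qquad \mathcal K=D\coth((h-d)D),\qquad d=\langle Y\mathcal KY\rangle,\\
J:=X'^2+Y'^2,\qquad J^{-1}+2gY=\text{const},
\end{gathered}
\end{equation}
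where $g$ is the dimensionless gravity. The wave and $g$ are analytic in $\eps$; see, for instance, \cite{HY,BCMV}. Let
\[
A=gJX'+\big(\arctan(Y'/X')\big)',
\]
and throughout let
\[
s=\eps^2,\qquad q=e^{-2h},\qquad \mu=\frac{1+q}{1-q}=\coth h,\qquad M=\mu^2,\qquad a=\frac{3M-1}2.
\]
Stokes' formula for the wave speed reads $g=\mu-\frac18\mu(9M^2-10M+9)s+O(s^2)$. Hence, up to $O(s^2)$,
\begin{equation}\label{eq:means}
d=\tfrac12\mu s,\qquad \langle J\rangle=1+\tfrac12(M+1)s,\qquad
\langle A\rangle=\mu-\tfrac18\mu(9M^2-22M+5)s.
\end{equation}

When \eqref{eq:stokes} is solved in powers of $\eps$, the zeroth harmonic determines the constant and the first determines $g$. The $n$th harmonic, $n\geq2$, is found upon dividing by
\[
n\coth(nh)-\mu=\frac{W_n(q)}{(1-q)(1-q^n)},\qquad W_n(q)=(n-1)(1-q^{n+1})-(n+1)(q-q^n).
\]
By induction, $g$ and $d$ are power series in $s$, and the $n$th Fourier coefficients of $Y$, $J$, $A$, $1/A$ are $\eps^{|n|}$ times power series in $s$. All the coefficients are polynomials over $\Q$ in $q$ and the reciprocals of the $W_n(q)$ and $1-q^n$. We call an element $q$ of a field of characteristic zero \emph{admissible} if it is neither a root of unity nor a zero of any $W_n$, $n\geq2$. Every $q\in[0,1)$ is admissible.

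For $f=Y,J,A$, let $f^+=\sum_{n\geq0}f_n\xi^n$, where $f_n$ is the coefficient of $\eps^ne^{inu}$ in $f$. This operation respects products and turns $D$ into $\xi\partial_\xi$. With $Z_\pm=1+(\mathcal K\pm D)Y^+$, where now $d=0$, we obtain
\begin{equation}\label{eq:plus}
J^+=Z_+Z_-=\frac1{1-2\mu Y^+},\qquad A^+=\mu J^+Z_-+\frac{DZ_-}{Z_-}.
\end{equation}
In particular,
\begin{equation}\label{eq:plus2}
J^+=1+\mu\xi+\tfrac14M(3M+5)\xi^2+\cdots,\qquad A^+=\mu+a\xi+\tfrac18\mu(3M+1)^2\xi^2+\cdots.
\end{equation}
Also, for $\ell\geq2$, the coefficients of $J^+$ and $1/A^+$ through $\xi^\ell$ belong to
\begin{equation}\label{eq:U}
\mathbb Z[\tfrac12,q,U_\ell(q)^{-1}],\qquad U_\ell(q)=\prod_{n=1}^\ell(1-q^n)\prod_{n=2}^\ell W_n(q),\qquad U_\ell(0)=(\ell-1)!.
\end{equation}
When $q=0$ we have $Z_-=1$, and $t=2Y^+$ satisfies
\begin{equation}\label{eq:deep}
A^+=J^+=\frac1{1-t},\qquad D=J^+t\partial_t,\qquad \xi=te^{-t}.
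\end{equation}
This is a form of the deep water degeneracy found in \cite{BCMV}.

\section{The spectral stability problem}\label{sec:spec}

\subsection{The linearized problem}

Let $e^{i\sigma T}\phi(u)$ be the perturbation of the velocity potential, evaluated on the unperturbed surface, where $T$ is time. Let $ie^{i\sigma T}J^{1/2}\zeta(u)$ be the normal displacement of the surface. The steady tangential velocity is $-J^{-1/2}$, and the normal derivative of the pressure is $-AJ^{-3/2}$. The linearized kinematic and dynamic conditions are therefore
\[
(D-\sigma J)\zeta=D\tanh((h-d)D)\phi,\qquad (D-\sigma J)\phi=A\zeta.
\]
This is the usual rewriting of the problem of \cite{HY} by the good unknown and a conformal map; see \cite{NS,BCMV,HCX}. Thus $i\sigma$ is in the spectrum if and only if
\[
\bL=\mu\big((D-\sigma J)A^{-1}(D-\sigma J)-D\tanh((h-d)D)\big)
\]
annihilates a nonzero $\phi=\sum_j\phi_je^{i(k+j)u}$ for some real $k$. Let $k_j=k+j$ and $\omega_j=k_j-\sigma$. The Fourier matrix of $\bL$ is symmetric, with entries
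\begin{equation}\label{eq:entries}
L_{jn}=\mu\big\langle(k_j-\sigma J)(k_n-\sigma J)A^{-1}\cos((n-j)u)\big\rangle-\mathbf 1_{j=n}\,\mu k_j\tanh((h-d)k_j).
\end{equation}
At $\eps=0$ it is diagonal, with entries
\[
\delta_j=\omega_j^2-\Omega(k_j)^2,\qquad \Omega(x)=\operatorname{sgn}(x)\sqrt{\mu x\tanh(hx)}.
\]
The function $\Omega$ is odd, increasing, and strictly concave for $x>0$, and $\Omega(1)=1$.

Henceforth $N\geq2$, and $(\sigma,k)$ denotes the resonance of order $N$:
\begin{equation}\label{eq:res}
k>0,\qquad \Omega(k)+\Omega(k+N)=N,\qquad \sigma=k+\Omega(k).
\end{equation}
Then $\sigma_N=\kappa\sigma$, $\omega_0=-\Omega(k)<0$, and $\omega_N=\Omega(k_N)>0$. By \cite[Lemmas~6.1 and 6.2]{HY}, the only real roots of $(x-\sigma)^2=\Omega(x)^2$ are $k$ and $k_N$. So $\delta_j=0$ exactly for $j=0,N$, and only Floquet exponents near $k$ modulo $1$ contribute to the spectrum near $i\sigma$.

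\subsection{Reduction. A criterion for instability}

We evaluate $\bL$ at $(\sigma+\hs,k+\hk)$. For a finite $S\subset\mathbb Z$ with complement $S'$, let
\[
\bL^S=\bL_{SS}-\bL_{SS'}(\bL_{S'S'})^{-1}\bL_{S'S}.
\]
For $S=\{0,N\}$, the block $\bL_{S'S'}:H^2\to L^2$ is invertible for small $\eps,\hs,\hk$. The Neumann series shows that
\[
\bL^{\{0,N\}}=\begin{pmatrix}F_0&\eps^NB\\ \eps^NB&F_N\end{pmatrix},
\]
where $F_0,F_N,B$ are real analytic in $(s,\hs,\hk)$. At the origin,
\[
\gamma:=\det\frac{\partial(F_0,F_N)}{\partial(\hs,\hk)}=4\omega_0\omega_N(\Omega'(k)+\Omega'(k_N))\neq0.
\]
Let $(\hs(s),\hk(s))$ be the solution of $F_0=F_N=0$ that vanishes at $s=0$, and let
\[
\beta(s)=B(s,\hs(s),\hk(s))=\sum_{m\geq0}\beta_ms^m.
\]
The following criterion is essentially that of \cite{BMV1,BCMV}.

\begin{lemma}\label{lem:crit}
The resonance is unstable if and only if $\beta\not\equiv0$. If $\beta_m$ is the first nonzero coefficient, then the largest real part of the spectrum near $i\sigma$ is
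\begin{equation}\label{eq:rate}
\frac{|\beta_m|}{2\sqrt{|\omega_0\omega_N|}}\,|\eps|^{N+2m}(1+o(1))\quad\text{as $\eps\to0$}.
\end{equation}
\end{lemma}

\begin{proof}
Let $p=\hs-\hs(s)$, $\nu=\hk-\hk(s)\in\mathbb R$, and $\varrho=\eps^N\beta(s)$. Then
\[
F_j=-2\omega_j(p-v_j\nu)+o(|p|+|\nu|),\qquad \eps^NB=\varrho+o(|p|+|\nu|),
\]
where $v_0=1+\Omega'(k)$ and $v_N=1-\Omega'(k_N)$. By Rouch\'e's theorem, the two small roots $p$ of $F_0F_N=s^NB^2$ are within $o(|\nu|+|\varrho|)$ of those of
\[
(p-v_0\nu)(p-v_N\nu)=-\frac{\varrho^2}{4|\omega_0\omega_N|}.
\]
If $|\nu|>C|\varrho|$ for a large $C$, the latter roots are real and a distance comparable to $|\nu|$ apart. The former are then real, because they are invariant under conjugation. If $|\nu|\leq C|\varrho|$, the imaginary parts of the latter are largest at $\nu=0$, which gives \eqref{eq:rate}.
\end{proof}

For $j<n$, let $c_{jn}$ be the coefficient of $\eps^{n-j}$ in $L_{jn}$, and let
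\begin{equation}\label{eq:b}
b_{jn}=\sum_{j=j_0<j_1<\dots<j_r=n}(-1)^{r-1}\frac{c_{j_0j_1}\cdots c_{j_{r-1}j_r}}{\delta_{j_1}\cdots\delta_{j_{r-1}}}.
\end{equation}
The Neumann series gives $\beta_0=b_{0N}$. By \eqref{eq:entries} and \eqref{eq:plus2},
\begin{equation}\label{eq:V}
c_{j,j+1}=-V_j/\mu,\qquad V_j=M\sigma(2\omega_j+1)+a\omega_j(\omega_j+1).
\end{equation}
For $j=0,N$, we find from \eqref{eq:means} that the coefficient of $s$ in $L_{jj}$ is
\[
\tfrac12(Mk_j^2-\omega_j^4)-(M+1)\sigma\omega_j+\tfrac18(9M^2-22M+5)\omega_j^2+\tfrac2M(M\sigma+a\omega_j)^2.
\]
Adding the contributions of the modes $j\pm1$, we obtain $\partial_sF_j(0)=\omega_j(\Phi_j+(4a-1)\sigma)$, where
\begin{equation}\label{eq:Phi}
\Phi_j=\frac{5M\sigma^2}{2\omega_j}-\frac{\omega_j^3}2+\Big(9M^2+18M-19+\frac4M\Big)\frac{\omega_j}8
-\frac1{M\omega_j}\Big(\frac{V_j^2}{\delta_{j+1}}+\frac{V_{j-1}^2}{\delta_{j-1}}\Big).
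\end{equation}
Therefore the Floquet exponent drifts (compare \cite{CDT}) at the rate
\begin{equation}\label{eq:drift}
\hk'(0)=\frac{2\omega_0\omega_N}{\gamma}\,\Psi,\qquad \Psi:=\Phi_N-\Phi_0.
\end{equation}

\subsection{The problem over an arbitrary field}\label{sec:field}

Let $Q=e^{-2hk}$, so that
\[
\delta_j=\omega_j^2-\mu k_j\tau_j,\qquad \tau_j=\frac{1-Qq^j}{1+Qq^j},
\]
and let
\[
\Delta_j=(1+Qq^j)\delta_j=\omega_j^2-\mu k_j+Qq^j(\omega_j^2+\mu k_j).
\]
Apart from the Stokes expansion, the depth enters \eqref{eq:entries} only through
\begin{equation}\label{eq:exp}
e^{-2(h-d)(k_j+\hk)}=Qq^j\exp\big(-2H\hk+2(k_j+\hk)d(s)\big),\qquad H=h.
\end{equation}
We now let $q,\sigma,k,Q,H$ be elements of any field of characteristic zero, with $q\neq0$ admissible. Using the right side of \eqref{eq:exp}, we regard $L_{jn}$ as a formal series in $\eps,\hs,\hk$. An equation $\delta_j=0$ is understood to include $1+Qq^j\neq0$, and $1/\delta_j$ means $(1+Qq^j)/\Delta_j$.

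The Neumann series defines $\bL^S$ whenever $1+Qq^j\neq0$ for $j\in S$ and $\Delta_j\neq0$ for $j\notin S$. Each of its coefficients is a finite sum. It is a rational function of $q,\sigma,k,Q,H$ over $\Q$, regular under these conditions. If $\delta_0=\delta_N=0$, $\Delta_j\neq0$ for $j\neq0,N$, and the Jacobian $\gamma$ is nonzero, then each $\beta_m$ is defined and is such a rational function. Notice that $\gamma$ is affine in $H$, while $b_{jn}$ and $\Psi$ do not involve $H$. For $Q\neq0$, the problem is invariant under the \emph{reflection}
\begin{equation}\label{eq:refl}
(\sigma,k,Q,\hs,\hk,j)\mapsto(-\sigma,-k-N,Q^{-1}q^{-N},-\hs,-\hk,N-j).
\end{equation}

\begin{lemma}\label{lem:pole}
Suppose that the field has a discrete valuation with residue characteristic zero, and that $q$ is integral with an admissible residue, possibly zero. If $n\geq2$ and
\begin{equation}\label{eq:closed}
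\delta_0=\delta_n=0,\qquad \Delta_j\neq0\ \text{ for $0<j<n$},\qquad b_{0n}=0,
\end{equation}
then $\sigma$ and $k$ are integral.
\end{lemma}

\begin{proof}
Suppose that $k$ or $\omega:=\omega_0$ has a pole. Then $k\neq0$ and $k_n\neq0$, for otherwise $\sigma=0$ and $k\in\mathbb Z$. The elements $\tau_0=\omega^2/(\mu k)$ and $\tau_n=(\omega+n)^2/(\mu(k+n))$ have the same residue in $\mathbb P^1$, and hence so do $Q$ and $Qq^n$. Since the residue of $q^n$ is not $1$, this common residue is $0$ or $\infty$. Thus $\tau_0,\dots,\tau_n$ all have residue $1$, or all have residue $-1$. It follows that $\omega$ has a pole, and that $k$ and $\sigma$ have the order of $\omega^2$.

We use $O(\cdot)$ in the sense of the valuation. For $0<j\leq n$,
\[
\delta_j=2j\omega+j^2-\mu j\tau_j-\mu k(\tau_j-\tau_0),\qquad
\tau_j-\tau_0=(\tau_n-\tau_0)\frac{(1-q^j)(1+Qq^n)}{(1-q^n)(1+Qq^j)}.
\]
The last fraction is integral, and $\delta_n=0$ gives $k(\tau_n-\tau_0)=O(\omega)$. Hence $\delta_j=O(\omega)$. By \eqref{eq:V}, $c_{j,j+1}$ has exactly the order of $\omega^3$, and by \eqref{eq:entries}, every $c_{jj'}$ is $O(\omega^4)$.

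Now multiply $b_{0n}$ by $\delta_1\cdots\delta_{n-1}$. In \eqref{eq:b}, a step of length $e\geq2$, together with the $e-1$ factors $\delta_j$ that it skips, contributes $O(\omega^{e+3})$. Since $e+3<3e$, the chain of unit steps strictly dominates all others. So $b_{0n}\neq0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:alg}
If $q\neq0$ is admissible and \eqref{eq:closed} holds, then $\sigma,k,Q$ are algebraic over $\Q(q)$.
\end{corollary}

\begin{proof}
For fixed $q$, the solutions form a constructible set defined over $\Q(q)$, on which $\sigma$ and $k$ determine $Q$. If the set contained a curve, then $\sigma$ or $k$ would have a pole at some place of the curve, contrary to Lemma~\ref{lem:pole}. So the set has dimension zero.
\end{proof}

\section{Transcendental values of \texorpdfstring{$\tanh\kappa$}{tanh kappa}}\label{sec:trans}

Throughout this section we suppose that $q=e^{-2h}$ is transcendental and that $\beta\equiv0$ at the resonance \eqref{eq:res}. We shall reach a contradiction.

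\subsection{Secondary resonances along a curve}

By Corollary~\ref{cor:alg}, $\sigma,k,Q$ are algebraic over $\Q(q)$. If $h$ is too, let $H=h$. Otherwise each $\beta_m$ vanishes identically as a rational function of $H$, and we let $H$ be a nonzero rational number for which $\gamma\neq0$. In either case $\Qb(q,\sigma,k,Q,H)$ is the function field of a smooth projective curve $\Gamma$ over $\Qb$. On $\Gamma$,
\[
\delta_0=\delta_N=0\quad\text{and}\quad\beta_m=0\quad\text{for all $m$},
\]
and $q$ is not constant. The functions $\Delta_j$, $j\neq0,N$, and
\begin{equation}\label{eq:list}
q,\quad\mu,\quad\sigma,\quad Q,\quad H,\quad\gamma,\quad\omega_0,\quad\omega_N,\quad1+Q,\quad1+Qq^N
\end{equation}
are not identically zero, because they are nonzero complex numbers. We shall use only these properties, and they are preserved by \eqref{eq:refl}.

\begin{lemma}\label{lem:generic}
There is a finite set $\Sigma\subset\Gamma$, containing the zeros and poles of the functions \eqref{eq:list}, with the following property. If $P\notin\Sigma$ and $\Delta_n(P)=0$ for some $n\neq0,N$, then
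\begin{enumerate}
\item[(i)] the zero is simple, and $1+Qq^n\neq0$ at $P$;
\item[(ii)] $q(P)$ is admissible;
\item[(iii)] $\Delta_j(P)\neq0$ for $j\neq0,N,n$.
\end{enumerate}
\end{lemma}

The proof compares heights, and we give it in Appendix~\ref{A:heights}. The next lemma uses the vanishing of all the $\beta_m$.

\begin{lemma}\label{lem:junction}
If $P\notin\Sigma$, $n>N$, and $\Delta_n(P)=0$, then $b_{Nn}(P)=0$.
\end{lemma}

\begin{proof}
Let $z$ be a local parameter at $P$, and let $\mathcal O=\Qb[[z,s,\hs,\hk]]$. By Lemma~\ref{lem:generic}, the matrix $\bL^{\{0,N,n\}}$ has diagonal entries $E_j\in\mathcal O$ and off-diagonal entries $\eps^{j'-j}B_{jj'}$, $j<j'$, with $B_{jj'}\in\mathcal O$. When $s=\hs=\hk=0$, we have $E_0=E_N=0$ for all $z$, and $E_n$ has a simple zero in $z$. Since $\gamma(P)\neq0$, it follows that $\mathcal O=\Qb[[s,E_0,E_N,E_n]]$.

Suppose that $b_{Nn}(P)\neq0$, so that $B_{Nn}$ is a unit. Let $r=n-N$ and $\rho=B_{0n}/B_{Nn}$. Substituting $\hs(s)$ and $\hk(s)$ defines a homomorphism $\pi:\mathcal O\to\Qb((z))[[s]]$. It maps $E_n$ to a unit. Eliminating the mode $n$ from $\bL^{\{0,N,n\}}$ gives $\bL^{\{0,N\}}$, which vanishes after the substitution because $\beta\equiv0$. Thus, after applying $\pi$,
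\[
E_0E_n=s^nB_{0n}^2,\qquad E_NE_n=s^rB_{Nn}^2,\qquad B_{0N}E_n=s^rB_{0n}B_{Nn}.
\]
Consequently $\ker\pi$ contains
\[
f_1=E_0-s^N\rho^2E_N,\qquad f_2=E_NE_n-s^rB_{Nn}^2,\qquad f_3=B_{0N}-\rho E_N.
\]
With $\tilde s=sB_{Nn}^{2/r}$, the quotient
\[
\mathcal O/(f_1,f_2)\cong\Qb[[\tilde s,E_N,E_n]]/(E_NE_n-\tilde s^r)
\]
is a domain of dimension two. On the other hand, $\ker\pi$, $\pi^{-1}((s))$, and the maximal ideal form a strictly increasing chain of primes, as the elements $s$ and $z$ show. Therefore $\ker\pi=(f_1,f_2)$. In particular, $f_3\in(s,E_0,E_n)$.

We now restrict to the formal curve $s=E_0=E_n=0$, with the parameter $e=E_N$. All our functions become elements of $\Qb[[e]]$. For the data
\[
\big(q,\ \sigma+\hs,\ k+\hk,\ Q\exp(-2H\hk)\big)
\]
we have $\delta_0=\delta_n=0$ and $\delta_N=e\neq0$, and the other $\Delta_j$ are units. Since $f_3=0$, we also have
\[
b_{0n}=B_{0n}-B_{0N}B_{Nn}/e=0.
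\]
By Corollary~\ref{cor:alg}, these data are algebraic over $\Qb(q)$. So are $k,Q,H$, being functions on $\Gamma$. Hence $y=-2H\hk\in e\Qb[[e]]$ and $\exp y$ are algebraically dependent over $\Qb$. The exponential series is not algebraic, so $y=0$, that is, $\hk=0$. Then $\delta_0=0$ reads $\hs(\hs-2\omega_0)=0$, so $\hs=0$ because $\omega_0(P)\neq0$. But then $\delta_N=0$, a contradiction.
\end{proof}

\subsection{Integrality}

Define rational functions $\phi_j$ on $\Gamma$ by $\phi_0=1$ and
\begin{equation}\label{eq:rec}
\delta_{N+j}\phi_j=-\sum_{0\leq j'<j}c_{N+j',N+j}\,\phi_{j'}=-b_{N,N+j},\qquad j\geq1.
\end{equation}
Fix a point $o\in\Gamma$ with $q(o)=0$, and a rational function $z$ that is a local parameter there.

\begin{lemma}\label{lem:int}
For every sufficiently large prime $\ell$, the Laurent coefficients of $\phi_1,\dots,\phi_\ell$ at $o$ are integral at the primes above $\ell$.
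\end{lemma}

\begin{proof}
Choose finitely many generators, including $q,\mu,\sigma,k,Q$, of the algebra of regular functions on $\Gamma\setminus\Sigma$. By Eisenstein's theorem \cite[Section~11.4]{BG}, an algebraic Laurent series over $\Qb$ has coefficients in a number field, integral outside finitely many primes. We apply this to the generators. Let $\fl$ be a prime above a large $\ell$. For a Laurent series $f$, let $\|f\|$ be the supremum of the $\fl$-adic absolute values of its coefficients. By Gauss' lemma, $\|\cdot\|$ is multiplicative where it is finite.

First, $\|\phi_j\|<\infty$ for $j\leq\ell$. Indeed, by \eqref{eq:U}, Lemmas~\ref{lem:generic}(i) and \ref{lem:junction}, and induction, $\phi_j$ is regular on $\Gamma\setminus\Sigma$ away from the zeros of $U_\ell(q)$. So $\phi_j$ times a power of $U_\ell(q)$ is a polynomial in the generators. The series $U_\ell(q)$ has an integral inverse, because its constant term is $(\ell-1)!$.

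Second, $\|\Delta_n\|=1$ for all $n>N$ once $\ell$ is large. This is clear for $n$ in any fixed bounded range. For the others, write
\[
\omega_n^2-\mu k_n=n^2+n(2\omega_0-\mu)+(\omega_0^2-\mu k).
\]
Choose a basis in echelon form for the span of $1$, $2\omega_0-\mu$, and $\omega_0^2-\mu k$. It shows that there is a $C$, independent of large $\ell$, such that an integer combination of these series that is $O(z^C)$ modulo $\fl$ is zero modulo $\fl$. For large $n$ we have $Qq^n(\omega_n^2+\mu k_n)=O(z^C)$. Thus $\Delta_n\equiv0$ would imply $\omega_n^2-\mu k_n\equiv0$, and then $\omega_n^2+\mu k_n\equiv0$. This gives $\sigma=k_n-\omega_n\equiv0$, which is false for large $\ell$.

Multiplying \eqref{eq:rec} by $1+Qq^{N+j}$ and using \eqref{eq:U}, we obtain $\|\phi_j\|\leq1$ for $j\leq\ell$ by induction.
\end{proof}

\subsection{The deep water limit}

By Lemma~\ref{lem:pole}, $\sigma$ and $k$ are regular at $o$. The numbers $c_{jn}/\mu$ are the off-diagonal entries, in the basis $\xi^{k_j}$, of
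\[
\mathcal T=(D-\sigma J^+)(A^+)^{-1}(D-\sigma J^+)-D.
\]
By \eqref{eq:deep}, at $o$ this becomes
\begin{equation}\label{eq:euler}
\mathcal T=\frac1{1-t}\big((t\partial_t-\sigma)^2-t\partial_t\big).
\end{equation}
Lagrange inversion gives
\begin{equation}\label{eq:lagrange}
t^\nu=\xi^\nu\Big(1+\sum_{j\geq1}\frac{\nu(\nu+j)^{j-1}}{j!}\xi^j\Big).
\end{equation}
One special configuration requires the next order in $q$. We treat it in Appendix~\ref{A:square}, with the following result.

\begin{lemma}\label{lem:square}
If $N\geq4$, $k(o)=0$, and $\omega_N(o)=-\sqrt N$, then $k$ vanishes at $o$ to a lower order than $q$.
\end{lemma}

\begin{theorem}\label{thm:trans}
If $\tanh\kappa$ is transcendental, then the resonance of order $N$ is unstable for every $N\geq2$.
\end{theorem}

\begin{proof}
Otherwise $\beta\equiv0$, by Lemma~\ref{lem:crit}, and the foregoing applies. The product of $Qq^N$ and $Q^{-1}$ vanishes at $o$. After a reflection, we may therefore assume that $Qq^N$ vanishes at $o$. Then, at $o$,
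\[
k_N=\omega_N^2,\qquad \delta_{N+j}=j(j-j_0)\quad\text{for $j\geq0$},\qquad j_0:=1-2\omega_N(o).
\]

\emph{Case 1: $j_0$ is not a positive integer.} Then $k_N(o)\neq0$, and all $\phi_j$ are regular at $o$. By \eqref{eq:euler}, $\sum_j\phi_j\xi^{k_N+j}=t^{k_N}$ at $o$. So \eqref{eq:lagrange} gives
\[
\phi_\ell(o)=k_N(k_N+\ell)^{\ell-1}/\ell!,
\]
which is not integral above $\ell$ when the prime $\ell$ is large. This contradicts Lemma~\ref{lem:int}.

If $Q(o)=0$, then $\omega_0^2=k$ at $o$, whence $\omega_N=(N+1)/2$. If $Q(o)=\infty$, then $\omega_0^2=-k$ at $o$, whence $2\omega_N=N\pm\sqrt{N(2-N)}$. Both fall under Case~1. In the remaining cases, therefore, $Q(o)\neq0,\infty$, and $2\omega_N(o)$ is a nonpositive integer.

\emph{Case 2: $j_0$ is a positive integer and $k(o)\neq0$.} We use the functions $\phi_j$ of the reflected data. Let $\sigma$ and $\omega_N$ denote the original values at $o$, and let $\nu=-k(o)$. These are rational numbers. For $j\geq1$, the reflected $\delta_{N+j}$ takes at $o$ the value
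\[
p(j):=(\nu+j+\sigma)^2-(\nu+j)=(N+j-\omega_N)^2+\omega_N^2-(N+j).
\]
Since $p(j)>0$ for $j\geq0$, the $\phi_j$ are regular at $o$. There $\phi=\sum_j\phi_j\xi^{\nu+j}$ solves $\mathcal T\phi=p(0)\xi^\nu$. Writing $\phi=\sum_j\chi_jt^{\nu+j}$ and using $\xi^\nu=t^\nu e^{-\nu t}$, we find
\[
\chi_j=(-1)^j\frac{p(0)\,\nu^{j-1}(\nu+j)}{j!\,p(j)}.
\]
By Lemma~\ref{lem:int}, $\chi_j$ is $\ell$-integral for $j<\ell$. On the other hand, $p$ has a root modulo infinitely many primes $\ell$. For large $\ell$ the root is not $0$, so we may take it in $1\leq j<\ell$. If $\sigma\neq0$, then $\nu+j\not\equiv0$, since otherwise $p(j)\equiv\sigma^2$. If $\sigma=0$, then $\nu=N$, and we choose the root $j=\ell+1-N$. In either event $\chi_j$ is not $\ell$-integral, a contradiction.

\emph{Case 3: $j_0$ is a positive integer and $k(o)=0$.} Then $\omega_N(o)=-\sqrt N$ is rational, so $N\geq4$. In the local ring at $o$, modulo $q$,
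\[
(\omega_N+\sqrt N)(\omega_N-\sqrt N)\equiv k,\qquad \delta_{N+j_0}\equiv2j_0(\omega_N+\sqrt N).
\]
By Lemma~\ref{lem:square}, $\delta_{N+j_0}$ divides $q$. The coefficients of $t^{k_N}$ solve \eqref{eq:rec} modulo $q$, so they agree with $\phi_j$ modulo $q$ for $j<j_0$, and $b_{N,N+j_0}\in(\delta_{N+j_0},q)$. Hence $\phi_{j_0}$, and then every $\phi_j$, is regular at $o$. By \eqref{eq:euler}, at $o$,
\[
\sum_j\phi_j\xi^{N+j}=t^N+ct^{N+j_0}\quad\text{for some $c\in\Qb$}.
\]
For a large prime $\ell$, the coefficient of $\xi^{N+\ell}$ is integral in the second term and not in the first, by \eqref{eq:lagrange}. This contradicts Lemma~\ref{lem:int}.
\end{proof}

\section{Algebraic values of \texorpdfstring{$\tanh\kappa$}{tanh kappa}}\label{sec:alg}

We return to the real parameters \eqref{eq:res}. We use two classical theorems \cite{Baker}. By Hermite--Lindemann, $e^\alpha$ is transcendental for algebraic $\alpha\neq0$. By Gelfond--Schneider, $q^k$ is transcendental for algebraic $q\in(0,1)$ and algebraic irrational $k$.

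\begin{lemma}\label{lem:exc}
If $\beta\equiv0$, then $q$ and $\sigma$ are algebraic, $k$ is rational, and $\Psi=0$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:trans} and Corollary~\ref{cor:alg}, $q,\sigma,k$ and $Q=q^k$ are algebraic. So $k$ is rational and $h$ is transcendental. Each $\beta_m$ therefore vanishes identically in $H$.

In \eqref{eq:exp}, replace $-2H\hk$ by $-2h\hk+\eta$, where $\eta$ is a new variable. Solving $F_0=F_N=0$ for $\hs,\hk$ and substituting into $B$, we obtain a series $\tilde\beta(s,\eta)$. For $H$ with $\gamma(H)\neq0$, let $\hk_H(s)$ be the series $\hk(s)$ of Section~\ref{sec:field}, and let $\eta_H=2(h-H)\hk_H$. Then $\tilde\beta(s,\eta_H(s))=0$.

Suppose that $\Psi\neq0$. By \eqref{eq:drift}, $\eta_H'(0)=4\omega_0\omega_N\Psi(h-H)/\gamma(H)$ takes infinitely many values. So $\tilde\beta$ has infinitely many nonassociate prime factors in $\mathbb C[[s,\eta]]$, and $\tilde\beta=0$. At $s=0$ we obtain a solution $(\sigma+\hs,k+\hk,Qe^{-2h\hk+\eta})$ of \eqref{eq:closed} in $\mathbb C[[\eta]]$, with $n=N$ and $q$ constant. It is not constant, contrary to Corollary~\ref{cor:alg}.
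\end{proof}

Let $\hgt$ denote the absolute logarithmic Weil height; see Appendix~\ref{A:heights}. Dobrowolski's theorem \cite{Dob} implies that a nonzero algebraic number of degree at most $e$, $e\geq2$, which is not a root of unity has height at least $c/(e\log^3e)$, where $c>0$ is absolute.

\begin{lemma}\label{lem:large}
There is an $N_0$ such that $\beta\not\equiv0$ for all $N\geq N_0$ and all $h>0$.
\end{lemma}

\begin{proof}
Suppose that $\beta\equiv0$ and $N$ is large. All constants below are absolute. We first show that
\begin{equation}\label{eq:kbound}
k+N\leq CN\log^4N.
\end{equation}
For $j=0,N$, the addition formula for $\tanh$ gives
\begin{equation}\label{eq:neigh}
\delta_{j\pm1}=\pm\frac{\omega_j^2(\omega_j\pm1)^2-M\sigma^2}{Mk_j\pm\omega_j^2}.
\end{equation}
Insert this and $\sigma=k-\omega_0$ into \eqref{eq:Phi}. Then $\Psi$ becomes a fixed rational function of $(q,\omega_0,k,N)$ over $\Q$. Let $\Pi$ be the polynomial obtained by clearing its displayed denominators. With $q\in(0,1)$, $k$, and $N$ held fixed, this function is asymptotic to $-\frac32N\omega_0^2$ as $\omega_0\to\infty$. So $\Pi(q,\cdot,k,N)$ is not the zero polynomial.

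By Lemma~\ref{lem:exc}, $(q,\omega_0)$ solves two equations with rational coefficients, namely $\Pi=0$ and
\[
q^N=\frac{(\mu k_N-\omega_N^2)(\mu k+\omega_0^2)}{(\mu k_N+\omega_N^2)(\mu k-\omega_0^2)}.
\]
The solution is isolated. Indeed, a common component through it would have bounded degree, and on it $q^N$ would be a function of bounded degree. For large $N$, $q$ would then be constant on the component, which we have just excluded. By B\'ezout's theorem, $[\Q(q,\omega_0):\Q]\leq CN$.

Let $p$ be the denominator of $k$. The number $q^{1/p}\in(0,1)$ lies in $\Q(q,Q)\subset\Q(q,\omega_0)$. Dobrowolski's theorem gives $\hgt(q)\geq cp/(N\log^3N)$. Since $\Omega(k)^2\geq k$ for $k\geq1$, we have $k\leq N^2$, so $\hgt(k)\leq\log p+2\log N$. Bounding $\hgt(\omega_0)$ by means of $\Pi=0$, we obtain
\[
(k+N)\hgt(q)=\hgt(Qq^N)=\hgt\Big(\frac{\mu k_N-\omega_N^2}{\mu k_N+\omega_N^2}\Big)\leq C(\hgt(q)+\log p+\log N).
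\]
For large $N$ the first term on the right is absorbed, and \eqref{eq:kbound} follows.

We now show that \eqref{eq:kbound} forces $\Psi>0$. Let $\lesssim$ denote inequality up to a factor $C\log^CN$. From $N\leq2\Omega(k_N)\leq2\sqrt{\mu k_N}$ we get $N\lesssim\mu$. Hence $\mu$ is large, $h\sim1/\mu$, and $hk_N\lesssim1$. Since $\Omega(k)^2\geq k^2/(1+hk)$, we have $\sigma\lesssim|\omega_0|$. Also $|\omega_0|<N/2<\omega_N<N$. So for $j=0,N$,
\[
|V_j|+|V_{j-1}|\lesssim M|\omega_j|(1+|\omega_j|).
\]
In the factorization $\delta_j=(k_j-\Omega(k_j)-\sigma)(k_j+\Omega(k_j)-\sigma)$, the second factor has modulus at least $|j|$. For $j=\pm1$, the first factor is at most $k-\sigma=\omega_0<0$. For $j=N\pm1$, by concavity, its modulus is at least
\[
1-\frac{\Omega(N-1)}{N-1}\geq\frac14\tanh^2\frac{h(N-1)}2\gtrsim\frac{N^2}M.
\]
Thus $|\delta_{\pm1}|\geq|\omega_0|$ and $|\delta_{N\pm1}|\gtrsim N^3/M$. It follows that every term of \eqref{eq:Phi} other than $\frac98M^2\omega_j$ is $\lesssim M^2$ in modulus. Therefore
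\[
\Psi=M^2\big(\tfrac98N+O(\log^CN)\big)>0,
\]
contrary to Lemma~\ref{lem:exc}.
\end{proof}

\begin{theorem}[Instability at resonances of all orders]\label{thm:main}
There is a finite set $\mathcal E\subset\{2,3,\dots\}\times(0,\infty)$ with the following property. If $(N,\kappa)\notin\mathcal E$, then a $2\pi/\kappa$ periodic Stokes wave of sufficiently small amplitude $\eps\neq0$ in water of unit depth is spectrally unstable near $i\sigma_N$. The largest growth rate there is asymptotic to $C|\eps|^{N+2m}$, for some $C>0$ and some integer $m\geq0$.

For any pair in $\mathcal E$, $\tanh\kappa$ is algebraic, the number $k$ in \eqref{eq:res} is rational, and the function $\Psi$ in \eqref{eq:drift} vanishes.
\end{theorem}

\begin{proof}
Let $\mathcal E$ be the set of pairs for which $\beta\equiv0$. By Lemmas~\ref{lem:crit}, \ref{lem:exc}, and \ref{lem:large}, it remains to show that $\mathcal E_N=\{\kappa:(N,\kappa)\in\mathcal E\}$ is finite for each $N$. By Hilbert's basis theorem, $\beta\equiv0$ amounts to finitely many polynomial equations in $q,\sigma,k,Q,h$. So $\mathcal E_N$ is definable in the real field with exponentiation. By Wilkie's theorem \cite{Wilkie}, such a subset of $\mathbb R$ is a finite union of points and intervals. It is countable by Lemma~\ref{lem:exc}, and hence finite.
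\end{proof}

\begin{corollary}
For all but finitely many $\kappa>0$, and for every algebraic $\kappa>0$, the resonances of all orders are unstable. For all but finitely many $N$, the resonance of order $N$ is unstable for every $\kappa>0$.
\end{corollary}

\section{The resonance of order two}\label{sec:two}

Let $N=2$. We write $\omega=\omega_1\in(0,1)$, and we define $w,x,y$ by
\[
M\sigma=\omega w,\qquad M=1+x,\qquad w=\tfrac12(3-xy).
\]
Since $\tau_0=(\omega-1)^2/(\mu k)$ and $\tau_2=(\omega+1)^2/(\mu k_2)$, the addition formula for $\tanh$ gives
\begin{equation}\label{eq:two}
M(1-\omega^2)=w(2-w),\qquad k_1=\frac{\omega(M+w)}M,\qquad \tau_1=\frac{\mu\omega}{M+w-2},\qquad \delta_1=-\frac{2\omega^2}{M+w-2}.
\end{equation}
Hence $1-\tau_1^2=x^2(1-y)/(M+w-2)^2$. So $y<1$, and $\tau_1=\tanh(hk_1)$ becomes
\begin{equation}\label{eq:G}
G:=\log\frac{x\sqrt{1-y}\,\sinh(hk_1)}{\sqrt\rho}=0,\qquad \rho:=M\omega^2=x+(w-1)^2.
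\end{equation}
These steps are reversible when $0<\omega<1$ and $k_1>1$. From \eqref{eq:entries} and \eqref{eq:plus2},
\[
c_{02}=M\sigma^2+2\omega\sigma\Big(a-\frac{M(3M+5)}4\Big)+(\omega^2-1)\Big(\frac{a^2}M-\frac{(3M+1)^2}8\Big).
\]
Substituting \eqref{eq:V} and \eqref{eq:two} into $\beta_0=c_{02}-c_{01}c_{12}/\delta_1$ and collecting terms, we arrive at
\begin{equation}\label{eq:beta0}
\beta_0=\frac{w^2x}{16M^2}\Big(3x-y\big(4+36x+21x^2-(24+20x)xy+4x^2y^2\big)\Big).
\end{equation}

\begin{lemma}\label{lem:unique}
The coefficient $\beta_0$ vanishes for exactly one $h>0$. There $0.10<x<0.11$ and $0<y<1/15$.
\end{lemma}

\begin{proof}
Suppose that $\beta_0=0$. By \eqref{eq:beta0}, $y>0$. Since $y<1$, the factor multiplying $y$ exceeds $4+12x$, so $y<1/4$. The factor then exceeds $4+30x+16x^2$, so that
\[
y<\tfrac1{15}\quad\text{and}\quad xy<\tfrac3{16}.
\]
Since $\Omega(k)=1-\omega<1$, we have $k<1$, and hence $k<\Omega(k)$ and $\sigma<2(1-\omega)$. By \eqref{eq:two},
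\[
\omega^2+\omega<1+xy\quad\text{and}\quad M\leq\frac{3/4+xy/2}{1-\omega^2}.
\]
We use these inequalities three times, first with $xy<3/16$ and then with $xy<x/15$. They give $\omega<0.7$ and $x<0.66$; then $\omega<0.638$ and $x<0.303$; and finally $\omega<0.628$ and $x<0.26$.

For $0<x\leq0.26$, write $\beta_0=0$ as
\[
y\big(4/x+36+21x-(24+20x)y+4xy^2\big)=3.
\]
For $0<y\leq1/15$, the $y$ derivative of the left side exceeds $4/x$, and the $x$ derivative lies in $(-4y/x^2,0)$. The left side exceeds $3$ at $y=1/15$. So there is a unique solution $y(x)\in(0,1/15)$, and $0<xy'<y$. Along it,
\[
-\tfrac1{15}<w'<0,\qquad \tfrac{14}{15}<\rho'<1,\qquad \tfrac14+\tfrac{29}{30}x\leq\rho\leq\tfrac14+x.
\]
Since $k_1=\sqrt\rho\,(M+w)M^{-3/2}$,
\[
\frac{Mk_1'}{k_1}=\frac{M\rho'}{2\rho}+\frac{M(1+w')}{M+w}-\frac32\geq\frac7{15}\cdot\frac{1.26}{0.51}+\frac{14}{15}\cdot\frac25-\frac32>0.
\]
The values at the endpoints then give $1.25<k_1<1.4$, and so $\coth(hk_1)<\mu$. Since $h'=-1/(2x\mu)$,
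\[
2xG'\geq2-\frac{xy'}{1-y}-\frac{x\rho'}\rho-k_1>2-\frac1{14}-0.52-1.4>0.
\]
Thus $G$ has at most one zero along the curve. Evaluating the elementary functions, we find, after rounding,
\[
\begin{array}{c|cccc}
x&y&k_1&h&G\\ \hline
0.10&0.0389&1.3286&1.8686&-0.012\\
0.11&0.0408&1.3338&1.8232&\phantom{-}0.017
\end{array}
\]
So there is a zero, and it lies between these two values of $x$.
\end{proof}

\begin{theorem}[Instability at the resonance of order two]\label{thm:two}
For every $\kappa>0$, a $2\pi/\kappa$ periodic Stokes wave of sufficiently small nonzero amplitude in water of unit depth is spectrally unstable near $i\sigma_2$. Moreover, $\ind_2$ has a unique zero $\kappa_2$, and $\ind_2(\kappa)>0$ for $\kappa\neq\kappa_2$.
\end{theorem}

\begin{proof}
By \cite[Theorem~6.5]{HY} and its proof, the largest growth rate near $i\sigma_2$ has exact order $\eps^2$ if $\ind_2>0$, and is $o(\eps^2)$ otherwise. By Lemma~\ref{lem:crit}, therefore, $\ind_2>0$ if and only if $\beta_0\neq0$. The second assertion follows from Lemma~\ref{lem:unique} and continuity.

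By Lemmas~\ref{lem:crit} and \ref{lem:exc}, it remains to show that $\Psi\neq0$ at $\kappa_2$. From \eqref{eq:Phi} and \eqref{eq:two},
\begin{align*}
\Psi={}&\frac{5\omega^2w}{2-w}-(3\omega^2+1)+\frac14\Big(9M^2+18M-19+\frac4M\Big)
+\frac{M+w-2}{2M}\sum_\pm\frac{(w(2\omega\pm1)+a(\omega\pm1))^2}{1\pm\omega}\\
&-\frac{V_2^2}{M(1+\omega)\delta_3}-\frac{V_{-1}^2}{M(1-\omega)\delta_{-1}}.
\end{align*}
Lemma~\ref{lem:unique} gives
\[
1.10<M<1.11,\qquad1.496<w<1.5,\qquad0.56<\omega<0.57,\qquad1.15<a<1.165.
\]
So the four terms on the first line are at most $4.88$, $-1.94$, $3.93$, and $4.55$, and their sum is at most $11.42$. Next, $V_2=\omega w(2\omega+3)+a(\omega+1)(\omega+2)>8.04$. Since $k_3>3.31$ and $\tau_3>0.999$, we have $0<\delta_3=(\omega+2)^2-\mu k_3\tau_3<3.14$. The fifth term is therefore less than $-11.8$. The last term is nonpositive, because $|\omega_{-1}|>1>|\Omega(k-1)|$. Hence $\Psi<0$.
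\end{proof}

\begin{remark*}
Thus $\mathcal E$ contains no pair with $N=2$. For $N\geq3$, a pair in $\mathcal E$ would require $\beta_0$ and $\Psi$ to vanish at the same depth, with $\tanh\kappa$ algebraic and $k$ rational. We expect that this never happens, but we have no proof.
\end{remark*}

\appendix

\section{Proof of Lemma~\ref{lem:generic}}\label{A:heights}

We use the following properties of the height \cite[Chapters~1 and 2]{BG}.
\begin{itemize}
\item $\hgt(\alpha^n)=|n|\hgt(\alpha)$, and the height of $\alpha+\alpha'$ or $\alpha\alpha'$ is at most $\hgt(\alpha)+\hgt(\alpha')+\log2$.
\item $\hgt(R(\alpha))=(\deg R)\hgt(\alpha)+O(1)$ for a fixed rational function $R$.
\item The height of a root of a nonzero polynomial of bounded degree is bounded linearly in the heights of the coefficients. Hence $\hgt(f(P))=O(1+\hgt(q(P)))$ for each fixed rational function $f$ on $\Gamma$.
\item The average of $\log^+|\alpha|$ over the complex embeddings of a number field containing $\alpha$ is at most $\hgt(\alpha)$.
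\end{itemize}

Discard the zeros and poles of the functions \eqref{eq:list}, and the ramification points of $q$. If the lemma is false, there is an infinite sequence of distinct remaining points $P$, with $\Delta_n(P)=0$ for some $n=n(P)\neq0,N$, at which the same one of (i)--(iii) fails. Each $\Delta_n$ has finitely many zeros, so $|n|\to\infty$. Below, functions are evaluated at $P$ and limits are taken along the sequence.

Let $E(v)=(1-v)/(1+v)$. The equation $\Delta_n=0$ reads
\begin{equation}\label{eq:E}
-Qq^n=E(v_n),\qquad v_n=\mu k_n/\omega_n^2.
\end{equation}
Since $\mu/(\sigma v_n)=(\alpha-1)^2/\alpha$ with $\alpha=k_n/\sigma$, taking heights gives $|n|\hgt(q)=2\log|n|+O(1+\hgt(q))$. So $\hgt(q)$ is bounded, and
\begin{equation}\label{eq:hn}
|n|\hgt(q)=2\log|n|+O(1).
\end{equation}
In particular, every fixed function has bounded height. Eventually $q$ is not a root of unity, and $k_n\omega_n\neq0$, whence $1+Qq^n\neq0$.

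Given finitely many sequences of bounded height, the last property above lets us choose, for each $P$, an embedding $\Qb\to\mathbb C$ so that all of them are bounded. Call a choice \emph{good} if $\mu^{\pm1},\sigma,k$ are bounded. For a good choice, $v_n=\mu/n+O(n^{-2})$. We shall use the following principle.
\begin{itemize}
\item[$(*)$] If $\alpha$ has bounded height and tends to $0$ for every good choice, then eventually $\alpha=0$.
\end{itemize}
Indeed, otherwise some good choice makes $1/\alpha$ bounded along a subsequence.

(i) Let a dot denote $q\,d/dq$. At a multiple zero, \eqref{eq:E} gives $n+\dot Q/Q=-2\dot v_n/(1-v_n^2)$. This is impossible for a good choice that also bounds $\dot\mu,\dot\sigma,\dot k$, and $\dot Q/Q$.

(ii) Suppose that $W_m(q)=0$, that is, $-q^m=E(\mu/m)$. Then $m\to\infty$ and $m\hgt(q)=\log m+O(1)$. Comparison with \eqref{eq:hn} gives $|n|/m\to2$, and then $(|n|-2m)\hgt(q)=O(1)$. With $\pm$ the sign of $n$, the number
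\[
E(v_n)E(\mu/m)^{\mp2}=-Qq^{n\mp2m}
\]
has bounded height and tends to $1$ for every good choice. By $(*)$, it eventually equals $1$. Since $E(v)=1-2v+O(v^2)$, this forces $|n|/m\to1/2$, a contradiction.

(iii) Suppose that $\Delta_m=0$ with $m\neq0,N,n$. Then $|m|\to\infty$, and \eqref{eq:hn} holds for $m$ too. So $|n/m|\to1$ and $(|n|-|m|)\hgt(q)=O(1)$. With $\pm$ the sign of $nm$, the number $E(v_n)E(v_m)^{\mp1}$ equals $q^{n-m}$ or $Q^2q^{n+m}$, respectively, and has bounded height. By $(*)$, it eventually equals $1$. Thus $v_n=\pm v_m$, that is,
\[
k_n-2\sigma+\sigma^2/k_n=\pm(k_m-2\sigma+\sigma^2/k_m).
\]
The upper sign gives $n-m\to0$, which is absurd. For the lower sign,
\[
k_n+k_m-4\sigma=-\sigma^2(1/k_n+1/k_m)
\]
tends to $0$ for every good choice. So $n+m$ is bounded, and the left side has bounded height. By $(*)$, both sides eventually vanish. Then $k_n+k_m=0$ and $\sigma=0$, a contradiction.\qed

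\section{Proof of Lemma~\ref{lem:square}}\label{A:square}

We work in the local ring at $o$, and suppose that $k\equiv0\pmod q$. Since $\Delta_0=0$ and $\omega_0(o)\neq0$, we have $Q\equiv-1\pmod q$. Thus $\tau_1\equiv1+2q$, and $\tau_j\equiv1$ for $j\geq2$, modulo $q^2$. From $\delta_N=0$ we get $\sigma\equiv N+\sqrt N\pmod q$. For $0<j<N$,
\[
\delta_j(o)=(N-j)(N-j+1+2\sqrt N)\neq0.
\]
Since $b_{0N}=0$, the recursion analogous to \eqref{eq:rec}, started at the mode $0$, can be solved through the mode $N$. It yields $\psi=\xi^k(1+\psi_1\xi+\dots+\psi_N\xi^N)$, with regular coefficients and $\psi_N$ arbitrary, such that
\[
\mathcal T\psi\equiv(R+2q\psi_1\xi)\xi^k\pmod{q^2,\ \xi^{k+N+1}},\qquad R=\omega_0^2/\mu-k.
\]

Let $t=2\mu Y^+$ and $f=t(2-t)e^{-t}$. Modulo $q^2$ we have $Z_-\equiv1+q\xi$, and \eqref{eq:plus} gives
\[
A^+\equiv\mu J^+(1+qf),\qquad D\equiv J^+\nabla,\qquad\nabla:=\mu(t-qf)\partial_t,\qquad\xi^k\equiv t^k(1-kt).
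\]
Therefore, through the order of $t^{k+N}$,
\begin{equation}\label{eq:first}
\big(\mu^{-1}(\nabla-\sigma)(1-qf)(\nabla-\sigma)-\nabla\big)\psi\equiv t^k(1-t)\big(R(1-kt)+2q\psi_1te^{-t}\big)\pmod{q^2}.
\end{equation}
Choose $\psi_N$ so that $\psi$ has no $t^{k+N}$ term. Reducing \eqref{eq:first} modulo $q$, we find $t^{-k}\psi\equiv1+\chi t$ and $\psi_1\equiv\chi$, where $\chi=\sigma/(2-\sigma)$.

Now compare the coefficients of $t^{k+N}$ in \eqref{eq:first}. Since $N>2$, the term with $R$ does not contribute. Let $f_j=(-1)^{j-1}(j+1)/(j-1)!$ denote the Taylor coefficients of $f$. Dividing by $q\chi$ and evaluating at $o$, we obtain
\[
\big(\sigma+\sqrt N(\sigma-1)\big)f_N-\sqrt N(\sigma-1)f_{N-1}=\frac{2(-1)^{N-1}N}{(N-1)!}.
\]
Equivalently,
\[
(N+1)\sigma+\sqrt N(\sigma-1)(N^2+1)=2N.
\]
This is impossible, because $\sigma=N+\sqrt N>2$.\qed

\end{document}
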